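\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\par\noindent\emph{Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\socc}{\mathit{socc}}
\newcommand{\sig}{\mathit{sig}}

\title{q-gram Profiling of Compressed Strings\\ in Near-Linear Time and Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the q-gram profile of a string given by a grammar with $n$ production rules. The algorithm of Bille, Cording and G{\o}rtz computes it in $O(N-\alpha)$ expected time and $O(n+q+k)$ space, where both the number $N-\alpha$ of decompressed characters and the number $k$ of distinct q-grams can be $\Theta(qn)$. We give a Las Vegas algorithm that takes $O(n\log n+q)$ expected time and $O(n+\min(k,n\log\log n))$ space. The space drops to $O(n)$ when $q\ge\log^{1+\varepsilon}n$. Queries take $O(q)$ time in the worst case. We also list all q-grams with their frequencies in $O(n\log n+q+k)$ expected time and $O(n)$ space, and we show that they cannot be listed in $O(n+q+k)$ time if the frequencies are formed by additions alone.
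\end{abstract}

\section{Introduction}

The q-grams of a string $T$ are its substrings of length $q$. A q-gram profile of $T$ is a data structure that takes a string of length $q$ and returns its number of occurrences in $T$ in $O(q)$ time. We want to compute a profile when $T$ has length $N$ and is given by a context-free grammar with $n$ production rules. We write $k$ for the number of distinct q-grams of $T$. The model is a word RAM with word size $w\ge\log N$ in which a character fits in a word, and space is counted in words.

Frequencies of q-grams define string kernels and the q-gram distance~\cite{ukkonen}, so it is useful to obtain them without decompression. Goto et al.\ did so in $O(qn)$ time and space~\cite{goto11}. They later reduced both bounds to $O(N-\alpha)$, where $N-\alpha\le\min(N,qn)$ is the number of characters they decompress~\cite{goto12}. Bille, Cording and G{\o}rtz~\cite{bcg} obtained $O(N-\alpha)$ expected time with $O(n+q+k)$ space. In the worst case all these bounds are $\Theta(qn)$, as one sees by concatenating all strings $a^qb^q$ over an alphabet of size $\sqrt n$.

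Compressed indexes that count patterns of any length are the other relevant line of work. In $O(n)$ space they answer a query in $O(q\log^{2+\varepsilon}N)$ time~\cite{navarro,christiansen,pacheco}. Time $O(q+\log^{2+\varepsilon}N)$ is known with space bounds that can exceed $n$ by a factor $\log N$~\cite{christiansen,kno}, and time $O(q)$ costs a further logarithmic factor in space~\cite{christiansen}. These faster indexes are built from the uncompressed text. The compressed suffix array of~\cite{kk23} is built in compressed time, with polylogarithmic overheads in $N$ for both construction and queries. We prove the following.

\begin{theorem}\label{thm:main}
Let $T$ be compressed by a grammar of size $n$, and let $\varepsilon>0$ be a constant. Each of the following can be computed in $O(n\log n+q)$ expected time.
\begin{enumerate}
\item[(a)] A q-gram profile of $T$ in $O(n+\min(k,n\log\log n))$ space.
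\item[(b)] A structure in $O(n)$ space with query time $O(q+\min(q,\log n)\log^\varepsilon n)$. This is a q-gram profile whenever $q\ge\log^{1+\varepsilon}n$.
\end{enumerate}
The space bounds include the working space of the construction. The answers are always correct, and the query times hold in the worst case.
\end{theorem}
For $q=n$, the worst case thus improves from quadratic time and space to $O(n\log n)$ time and linear space. The space bound is never worse than that of~\cite{bcg}. The optimality stated there concerns profiles that store the q-grams one by one, which ours does not do. The algorithm of~\cite{bcg} remains faster when $N-\alpha=o(n\log n)$, and one can test in $O(n)$ time which of the two to run.

The same method produces the frequencies explicitly. Let $\tau=n\lceil\log q/\log n\rceil$. Then $\tau\log q=O(n\log n+q)$, as one sees by separating the cases $q\le n^2$ and $q>n^2$.

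\begin{theorem}\label{thm:list}
The $k$ distinct q-grams can be listed, each as a position in $T$ and a frequency, in $O(n)$ working space and expected time
\[
O\Big(k+\frac{n\log n}{\log(2+n\log n/k)}+\tau\log q\Big)\subseteq O(n\log n+q+k).
\]
The number $k$, and the q-gram distance between two strings with grammars of total size $n$, can be computed in $O(n\log n+q)$ expected time and $O(n)$ space.
\end{theorem}

One would like to list in $O(n+q+k)$ time. Theorem~\ref{thm:lower} in Section~\ref{sec:lower} rules this out for algorithms that, like the one in~\cite{bcg}, form the frequencies by additions. It matches the bound of Theorem~\ref{thm:list} for $k$ ranging from $n$ to $n\log n$. It is not a word RAM lower bound, and our own algorithm subtracts. We also leave open whether the factor $\log\log n$ in Theorem~\ref{thm:main}(a) can be removed for every $q$.

Our approach is to sample positions of $T$, called anchors, so that $O(n)$ weighted records describe all q-grams. A query then becomes a single range sum. Several ingredients come from earlier work. Anchors are a variant of minimizers~\cite{roberts,schleimer} and synchronizing sets~\cite{kk19}, and we sort periodic strings as in~\cite{kk19}. Working on a grammar level by level follows recompression~\cite{jez}. Splitting a long pattern at one anchor appears in~\cite{ayad}, and counting by range sums in~\cite{navarro}. Storing large counts and finding small ones by reporting is the principle of~\cite{bals}. Our contribution is to sample and sort in linear space while keeping only one level at a time, to obtain all sums by a sweep over two tries, and to recognize anchors in a query from $O(n)$ bits per level. The last step avoids checking a fingerprint function on all substrings, a known obstacle in compressed space~\cite{kosolobov}.

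\section{Preliminaries and Notation}

\subsection{Strings and Periods}
Positions start at $0$, and $T[i:j]$ includes both ends. The number of occurrences of $P$ in $T$ is $\socc(P,T)$. We set $T[x]=\#$, a new character, for all integers $x\notin[0,N)$. The \emph{$r$-window} of $x$ is $W_r(x)=T[x-r:x+r]$, and $x$ is its \emph{center}. A function on positions is \emph{$r$-local} if its value at $x$ is determined by $W_r(x)$. A set is $r$-local if its indicator function is.

A \emph{run} with period $p$ is a maximal interval $[s,e)$, possibly infinite, of length at least $2p$ on which $T$ has smallest period $p$. Its \emph{root} is the least rotation of any $p$ consecutive characters in it. We use two consequences of the periodicity lemma~\cite{finewilf}.
\begin{itemize}
\item If a string of length $2\ell+1$ has two occurrences at distance $d\le\ell$, then its smallest period $p$ divides $d$, and both occurrences lie in one run with period $p$.
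\item In a run with period $p$, a substring of length at least $2p$ has smallest period $p$, and its occurrences in the run are congruent modulo $p$.
\end{itemize}

\subsection{Straight Line Programs}
The grammar is a straight line program (SLP) with rules $X=X_lX_r$ and $X=a$, all reachable from the start symbol. Rule $X$ derives $t_X$ and labels $\occ(X)$ nodes of the derivation tree. Its \emph{split} is the boundary between $t_{X_l}$ and $t_{X_r}$. The values $|t_X|$ and $\occ(X)$, and the position of one occurrence of each rule, are computed in $O(n)$ time.

We assume $64\le q\le N$, since for smaller $q$ the method of~\cite{bcg} takes linear time and space. Note that $\log q\le\log N\le n$. We rename the characters to $1,\dots,O(n)$ with a dictionary. Radix sort handles $O(n)$ integers of $O(\log(nq))$ bits in $O(\tau)$ time and $O(n)$ space.

\begin{lemma}[G\c{a}sieniec et al.~\cite{gasieniec}, see also~\cite{bcg}]\label{lem:decomp}
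After $O(n)$ time preprocessing, the prefix or suffix of length $j$ of any $t_X$ can be decompressed in $O(j)$ time.
\end{lemma}

\subsection{Fingerprints and Hashing}
Fix a prime $\rho=(nq)^{\Theta(1)}$ with a sufficiently large exponent. It can be found in polylogarithmic expected time. For a random $\beta\in\mathbb Z_\rho$, the fingerprint~\cite{kr} of a sequence is $\phi(s_1,\dots,s_m)=\sum_i s_i\beta^{m-i}\bmod\rho$. Two different sequences over $\mathbb Z_\rho$ of length at most $m$ with nonzero first entries collide with probability at most $m/\rho$. After linear preprocessing of a sequence, the fingerprint of any of its intervals is available in constant time.

Static dictionaries have linear size, linear expected construction time and constant worst-case query time~\cite{fks}. Minimal perfect hashing gives the following.

\begin{lemma}[Hagerup and Tholey~\cite{ht}]\label{lem:retrieval}
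A map from $O(n)$ keys in $\mathbb Z_\rho$ to two-bit values can be stored in $O(n)$ bits plus $O(1)$ words in $O(n)$ expected time. A lookup takes constant time, and its result is arbitrary for a key that was not stored.
\end{lemma}

\subsection{Range Reporting}
\begin{lemma}\label{lem:report}
Given $m$ points with distinct coordinates in an $m\times m$ grid, we can build in $O(m\sqrt{\log m})$ time a structure that reports the $z$ points of a rectangle in $O((z+1)\log\log m)$ time using $O(m\log\log m)$ space, or in $O((z+1)\log^\varepsilon m)$ time using $O(m)$ space. Working space is included.
\end{lemma}
\begin{proof}
Apart from the working space, these bounds follow by repeated queries to the range successor structures of Gao, He and Nekrich~\cite{ghn} and of Belazzougui and Puglisi~\cite{bp}, respectively. To bound the working space we use the grid of~\cite{abr}. Cut the points into $g=\lceil\log m\rceil$ equal vertical slabs and $g$ equal horizontal slabs. Build the structure for one slab at a time, which takes $O(m)$ time and hence $O(m)$ space. One bit vector with rank support per slab converts coordinates. A rectangle consists of at most four parts within single slabs and a rectangle of whole grid cells. We store the points of each cell, and the list of nonempty cells for each of the $O(g^4)$ rectangles of cells.
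\end{proof}

\section{Key Concepts}

\subsection{Anchors}\label{sec:anchors}
Let $\ell_j=8^j$. We define sets $\mathbb Z=S_0\supseteq S_1\supseteq\cdots$ of \emph{anchors}. A \emph{gap} $(a,b)$ is the interval between two consecutive anchors, where $a=-\infty$ and $b=\infty$ are allowed. A gap of $S_j$ is \emph{long} if $b-a>\ell_j$. With $\ell=\ell_j$, we obtain $S_{j+1}$ from $S_j$ in two steps.

\paragraph{Collapsing.} The \emph{name} of $x\in S_j$ is $W_\ell(x)$. Names are ordered lexicographically by their right halves, and then by their reversed left halves. A \emph{link} is a pair of anchors with equal names at distance at most $\ell$ such that all anchors between them have larger names. A \emph{chain} is a maximal sequence of links, each starting where the previous one ends. Its \emph{span} is the interval that it covers. We remove all anchors in the interior of a span, and call the remaining set $S'_j$.

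\paragraph{Thinning.} For $x\in S'_j$, let $g(x)$ be the minimum of $\ell$ and the distance to the next anchor of $S'_j$. Call $x$ \emph{forced} if it is an endpoint of a gap of $S'_j$ longer than $\ell$. For each distinct string $W_{3\ell}(x)$ we draw $\xi\in\{0,\dots,\ell-1\}$ uniformly and independently. The \emph{priority} of $x$ is $-1$ if $x$ is forced, and $\lfloor\xi/g(x)\rfloor$ otherwise. We remove $x$ if both $[x-4\ell,x)$ and $(x,x+4\ell]$ contain an anchor of $S'_j$ with strictly smaller priority. The remaining set is $S_{j+1}$.

\medskip
The first collapse removes all positions outside $[-2,N+1]$, so the later sets are finite.

\begin{lemma}\label{lem:structure}
The following holds for every $j$ and all random choices.
\begin{enumerate}
\item[(a)] $S_j$ is $\ell_j$-local.
\item[(b)] Every long gap $(a,b)$ of $S_j$ is the span of a chain of some level $h<j$. Call the common name $U$ of the chain the \emph{seed} of the gap. The gap lies in a run $[s,e)$ with period $p\le\ell_h\le\ell_j/8$. The chain consists of the centers of all occurrences of $U$ in this run, and no other endpoint of a level-$h$ link lies in the gap. In particular, $a$ and $b$ are the first and last of these centers, and $a-s$ and $e-b$ are at most $2\ell_h$ when finite.
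\item[(c)] Long gaps of $S_j$ whose runs have the same root have the same seed.
\item[(d)] Among $\ell_j$ consecutive positions, at most two anchors of $S'_j$ have the same name.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. Assume (a) and (b) for $S_j$, which is trivial for $j=0$, and let $\ell=\ell_j$.

Consider a link $(x,x')$ whose name $U$ has smallest period $p$. Then $p$ divides $x'-x$, and both occurrences lie in a run with period $p$. On the positions whose $\ell$-windows lie in this run, membership in $S_j$ and names are invariant under shifts by $p$. Hence $x'=x+p$, and the chain consists of the centers of all occurrences of $U$ in the run. Any other anchor $y$ in the span has a larger name, again with smallest period $p$. A link with endpoint $y$ would have length $p$, so it would contain a center of $U$ in its interior, which is impossible. Thus the spans of different chains are disjoint. Every gap of $S'_j$ is therefore a span or a gap of $S_j$.

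Next consider a maximal sequence of consecutive anchors removed by thinning, between survivors $a<b$. A member of the sequence with smallest priority has anchors of smaller priority within distance $4\ell$ on both sides. These lie outside the sequence, so $b-a\le8\ell$. Hence every long gap of $S_{j+1}$ is a gap of $S'_j$, and (b) follows for $j+1$. The set $S'_j$ is $2\ell$-local and the priorities are $3\ell$-local. So $S_{j+1}$ is $7\ell$-local, which gives (a) for $j+1$.

For (c), choose in each gap an interval of $\ell/8$ positions. Since the gaps are longer than $\ell$ and $p\le\ell/8$, we can do this so that the two intervals, extended by $\ell/8$ on both sides, lie in the gaps and spell the same string. By (a) they have the same anchors and names on every level below $j$. In either interval, $h$ is the last level with an anchor there, and the seed is the smallest name of that level there.

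For (d), suppose that $x<y<z$ are three such anchors, and let $p$ be the smallest period of their name. The three windows lie in one run, $x\le y-p$ and $y+p\le z$. Let $v\in S_j\cap[y-p,y)$ have the smallest name. Then $(v,v+p)$ is a link. Either it contains $y$ in its interior, or $v=y-p$ and $(y,y+p)$ is a link too. In both cases $y\notin S'_j$, a contradiction.
\end{proof}

The division by $g(x)$ makes the next bound independent of how $S_j$ is distributed.

\begin{lemma}\label{lem:sparse}
There is a constant $c$ such that for any fixed $S_j$, any interval $I$ of $\ell_{j+1}$ positions and any integer $z\ge1$, we have $\Pr[\,|S_{j+1}\cap I|>cz\,]\le c\exp(-z/4)$.
\end{lemma}
\begin{proof}
Let $\ell=\ell_j$. An unforced anchor $x\in S'_j$ has priority below $z$ with probability $\min(1,zg(x)/\ell)$. Partition $\mathbb Z$ into blocks of $2\ell$ positions. Call a block \emph{full} if the values $g(x)$ of its unforced anchors sum to at least $\ell$. By Lemma~\ref{lem:structure}(d), at most four anchors of a block share a draw. So a full block has no anchor of priority below $z$ with probability at most $\exp(-z/4)$.

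Suppose that each of the $O(1)$ full blocks within distance $4\ell$ of $I$ has such an anchor. Let $x\in S'_j\cap I$ have priority at least $z$. If $(x,x+4\ell]$ contains no forced anchor, then all gaps meeting it have length at most $\ell$, so it contains a full block. In either case it contains an anchor of smaller priority than $x$. The same holds on the left, so $x$ is removed.

It remains to count the anchors in $I$ of priority below $z$. Only $O(1)$ are forced. The values $g(x)$ in $I$ sum to at most $9\ell$. So the number of distinct draws in $I$ that give a priority below $z$ is a sum of independent indicators with mean at most $9z$. By the Chernoff bound it exceeds $54z$ with probability at most $2^{-54z}$. Each draw is shared by at most $16$ anchors of $I$.
\end{proof}

We use the levels $0,\dots,J$, where $J\ge1$ is the largest integer with $8\ell_J\le q$.

\subsection{Anchor Tables}\label{sec:tables}
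We add $O(\log q)$ rules so that the SLP derives $\#^MT\#^M$, where $M=\Theta(q)$ is much larger than every radius below. Fix a radius $R\ge1$. A position \emph{belongs} to the lowest node of the derivation tree that contains its $R$-window.

Suppose that the anchors carry labels of $O(1)$ words, and that membership and labels are $R$-local. Their \emph{$R$-table} stores, for each rule $X$, the sorted offsets and the labels of the anchors that belong to a node labeled $X$. By locality this does not depend on the node. An entry of $X$ represents $\occ(X)$ anchors. Every $R$-window of an anchor is the window of some entry, and on levels $j\ge1$ every anchor is represented exactly once.

Let $R'\ge R$. For each rule $X$, consider the anchors whose $R$-windows lie in $t_X$. We form three \emph{lists} of them: those within distance $2R'$ of the beginning of $t_X$, of its end, and of its split. Each list is assembled from the entries of $X$ and initial or final parts of the lists of its children. So all lists are computed bottom-up in time $O(n)$ plus their total length.

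Now suppose that new labels, or a subset of the anchors, are defined by inspecting the labeled anchors within distance $R'-R$. Then the new $R'$-table can be read off the lists at the splits. We call this a \emph{pass}.

On level $j$ we make $O(1)$ passes, and each adds $O(\ell_j)$ to the radius. Since $\ell_j$ grows geometrically, all radii on level $j$ are at most $c_1\ell_j$ for a constant $c_1$. Let $D=c_2\log(nq)$ for a large constant $c_2$. After thinning we compute the lists of $S_{j+1}$ for $R'=c_1\ell_{j+1}$. We \emph{accept} $S_{j+1}$ if each list has length at most $D$ and the cubes of the lengths sum to at most $c_2n$. The test stops as soon as a bound is exceeded, and then we redraw the priorities.

Each list is covered by $O(1)$ fixed intervals of $\ell_{j+1}$ positions. By Lemma~\ref{lem:sparse}, Markov's inequality and a union bound, an attempt is accepted with probability at least $1/2$. Acceptance has two consequences.
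\begin{itemize}
\item Every later pass on that level takes $O(n)$ time and space, even if it spends cubic time on each list. This also holds on level $0$, where the lists have constant length.
\item For $j\ge1$, any $\ell_j$ consecutive positions contain at most $D$ anchors of $S_j$. Indeed, these anchors all appear in the split list of the lowest node that contains their windows.
\end{itemize}

\subsection{Sorting the Anchors}
The \emph{forward $K$-string} of $x$ is $T[x:x+K-1]$, and its \emph{backward $K$-string} is the reverse of $T[x-K+1:x]$. A table is \emph{$K$-sorted} if each anchor is labeled with the lexicographic ranks of these two strings, and for both orders we have the longest common prefixes (LCPs) of neighbors with a range minimum structure. We can then compare two such strings and find their LCP in constant time. Ranks for a shorter length are found by a scan.

When we collapse a chain, we label the right end $b$ of its span with $|U|$, $p$, $e-b$, and a bit telling whether $T[e]<T[e-p]$. The last two values come from comparing the forward strings of $b-p$ and $b$. The left end is labeled symmetrically. Thus the endpoints of every long gap describe its run.

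\begin{lemma}\label{lem:extend}
Let $\ell=\ell_j$ and $8\ell\le K\le64\ell$. A $K$-sorted table of $S_j$ can be made $(K+\ell)$-sorted with one pass and $O(\tau)$ further time.
\end{lemma}
\begin{proof}
We treat forward strings, as the other direction is symmetric. Each anchor $x$ gets a key that begins with its current rank. Let $I=(x+\ell,x+2\ell]$.

If $I$ contains an anchor, we append the rank of the first one, $y$. Otherwise $I$ lies in a long gap $(a,b)$ with run $[s,e)$, and we let $d=e-x$. If $d\ge K+\ell$, we append $0$. This includes the case where $b$ is not within distance $K+\ell$ of $x$. If $d<K+\ell$, we append $\pm(K+\ell-d)$, with the minus sign when $T[e]<T[e-p]$, followed by the rank of $b$.

If $x$ and $x'$ have different ranks, their order and LCP are known. Suppose that the ranks are equal. By locality they fall in the same case. In the first case $y-x=y'-x'>\ell$, so comparing the $K$-strings of $y$ and $y'$ gives the order and the LCP up to length $K+\ell$.

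In the second case the two runs have the same root, and the text from $x$ and from $x'$ agrees on the first $\min(d,d')$ characters. If this minimum is at least $K+\ell$, the strings are equal. Otherwise, if the signed values differ, the LCP is $\min(d,d')$ and these values give the order. If they are equal, then $d=d'$, and $b-x=b'-x'>\ell$ by Lemma~\ref{lem:structure}(b,c). We then compare the $K$-strings of $b$ and $b'$.

So radix sorting the keys sorts the $(K+\ell)$-strings, and the LCP of two neighbors is found in constant time. Neighbors with LCP at least $K+\ell$ get the same rank.
\end{proof}

\begin{lemma}\label{lem:table}
In $O(\tau\log q)$ expected time and $O(n)$ space we can compute a $q$-sorted table of $S_J$ with radius at least $q$ and $O(q)$.
\end{lemma}
\begin{proof}
An $8$-sorted table of $S_0$ is obtained from Lemma~\ref{lem:decomp} and radix sort. Level $j$ starts with an $8\ell_j$-sorted table, and we apply Lemma~\ref{lem:extend} until it is $64\ell_j$-sorted. The ranks identify and order the names, and they identify the strings $W_{3\ell_j}(x)$. So collapsing and thinning take $O(1)$ passes per attempt. Once $S_{j+1}$ is accepted, the table of level $j$ is discarded. On level $J$ we stop after sorting, as $64\ell_J>q$.
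\end{proof}

\subsection{Pivots}\label{sec:pivots}
From now on $\ell=\ell_J$. The $O(n)$ entries of the final table are called \emph{records}. A record of rule $X$ has \emph{weight} $\occ(X)$, and we know the position of one anchor that it represents. Its window lies within distance $O(q)$ of the split of $X$, so it can be decompressed in $O(q)$ time.

Consider the occurrence of a q-gram at position $u$, where $0\le u\le N-q$. Its \emph{core} is the interval $(u+2\ell,u+3\ell]$. If the core contains an anchor of $S_J$, the first one is the \emph{pivot} of the occurrence. Otherwise the core lies in a long gap $(a,b)$ with run $[s,e)$, and there are three cases.
\begin{itemize}
\item If $s>u$, the pivot is $a$.
\item If $s\le u$ and $e<u+q$, the pivot is $b$.
\item Otherwise the occurrence lies in the run. We call it \emph{periodic}, and it has no pivot.
\end{itemize}
A pivot has an offset in $[0,q)$ within the occurrence. A record for an anchor $x$ is \emph{active at $i$} if $x$ is the pivot of an occurrence at position $x-i$.

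\begin{lemma}\label{lem:pivot}
Whether an occurrence is periodic, and otherwise the offset of its pivot, depends only on the q-gram. Each record is active on at most three intervals of offsets, and these can be computed in one pass.
\end{lemma}
\begin{proof}
By locality the q-gram determines the anchors in its core. If there are none, the core determines the root, and hence the seed by Lemma~\ref{lem:structure}(c). The q-gram shows whether and where the run begins or ends inside it. By Lemma~\ref{lem:structure}(b) this determines the offset of $a$ or $b$ in the respective case. It follows that activity is the same for all anchors represented by a record.

Each of the three ways to be a pivot is a conjunction of upper and lower bounds on $u=x-i$. These bounds involve only $0$, $N-q$, the anchor $x$, its two neighbors, and their labels. A neighbor at distance more than $q$ can be treated as infinitely far away.
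\end{proof}

From the sorted orders and LCPs we build the compact \emph{backward trie} and \emph{forward trie} of the records' $q$-strings. The \emph{node of a record at depth $d$} is its highest ancestor of string depth at least $d$.

A record \emph{matches} $(P,i)$ if its backward string begins with the reverse of $P[0:i]$ and its forward string begins with $P[i:q-1]$. The matching records are those below one backward node at depth $i+1$ and one forward node at depth $q-i$. If we view a record as a point, given by its places in the two orders, they form a rectangle.

\begin{lemma}\label{lem:sum}
For any $P$ of length $q$ without $\#$ and any $i$, the total weight of the records matching $(P,i)$ is at most $\socc(P,T)$. If $P$ occurs in $T$ with pivot offset $i$, then equality holds and all these records are active at $i$.
\end{lemma}
\begin{proof}
Each anchor is represented once, so the total weight is the number of occurrences of $P$ with an anchor at offset $i$. Now apply Lemma~\ref{lem:pivot}.
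\end{proof}

\section{Algorithm}

The construction has four steps. We describe them and the query procedure, and then give the proofs. The following lemma is proved in Section~\ref{sec:finder}.

\begin{lemma}\label{lem:finder}
With $O(n\log(nq))$ additional expected time and $O(n)$ space, the algorithm of Lemma~\ref{lem:table} also builds a structure with the following property. Given a q-gram $P$ of $T$, it returns in $O(q)$ worst-case time the pivot offset of $P$ or, if $P$ is periodic, the offset of a center of the seed in the core. For any other string it stops in $O(q)$ time with an arbitrary answer.
\end{lemma}

\paragraph{Preprocessing.} We compute the records, the two tries, and the structure of Lemma~\ref{lem:finder}. The children of each trie node are stored in a static dictionary. Given a string of length at most $q$, we can \emph{locate} it in a trie in $O(q)$ time. We descend using only the first character of each edge, and then verify the string against one decompressed record.

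\paragraph{Counting the periodic q-grams.} For each rule $X$ we compute bottom-up the first and last anchor whose window lies in $t_X$. Consider the sequence formed by the last anchor of $X_l$, the entries of $X$, and the first anchor of $X_r$. Its consecutive pairs are gaps, and we give them weight $\occ(X)$. Every finite gap of $S_J$ is represented once, at the lowest node that contains the windows of both endpoints. This yields $O(n)$ weighted gaps.

We keep the long gaps whose runs have length at least $q$. These runs contain no $\#$, since they are finite and $p<N$. We group the gaps by their \emph{class} $F=T[a:a+2\ell-1]$. This string lies in the run and determines $p$. For each class we define a function on $\mathbb Z_p$: every gap adds its weight at the residue $(u-a)\bmod p$ once for each $u\in[s,e-q]$. Thus a gap adds a constant to all residues, and its weight to one cyclic interval. After sorting the interval ends, we have all the functions as step functions with $O(n)$ steps in total. Each is stored at the forward node of its class.

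\paragraph{Sweeping the tries.} This step has an integer parameter $\Delta$ with $2\le\Delta\le n^2$. The \emph{height} of a trie node with $z$ records below it is $\lfloor\log_\Delta z\rfloor$. A \emph{component} is a maximal connected set of nodes of equal height, and its \emph{ends} are its nodes with no child in it. A component has fewer than $\Delta$ ends, since their record sets are disjoint. For $\Delta=2$ the components are paths, as in a heavy path decomposition~\cite{st}.

For each node we fix an end of its component below it, possibly the node itself. Let $C$ be the component of the node of record $x$ at depth $d$. The \emph{tag} of $x$ at depth $d$ is the end fixed for the lowest ancestor of $x$ in $C$. The tag and $d$ determine the node of $x$ at depth $d$. As $d$ varies, the tag changes only when the height does.

At offset $i$, the \emph{key} of a record consists of its backward tag at depth $i+1$ and its forward tag at depth $q-i$. We sweep $i=0,\dots,q-1$ and maintain a hash table of the nonempty \emph{buckets}. A bucket holds the list of records with a given key and their total weight. An \emph{update} inserts or deletes one record in one bucket.

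Tags change only when a depth crosses between a node and a child in another component. We sort the offsets of all edges once, and skip the offsets where nothing happens. At such a crossing all records below the child get new tags, which we find by traversing its subtree. Hence the sweep makes $O(n\min(q,\log_\Delta n))$ updates. It takes constant expected time per update and $O(n)$ space.

\paragraph{Storing checkpoints.} We run the sweep with $\Delta=2$ and an integer threshold $\theta\ge1$. A \emph{checkpoint} for a key stores the current offset and the weight of its bucket. A key gets its first checkpoint after the first offset at which its bucket holds at least $\theta$ records. It gets a new one after every offset at which at least $\theta$ updates to its bucket have accumulated since the previous checkpoint. A static dictionary maps each key to its sorted array of checkpoints. Finally we store the records in a structure from Lemma~\ref{lem:report}.

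\paragraph{Answering a query.} We apply Lemma~\ref{lem:finder} to $P$. Whenever a lookup or a check fails, the answer is $0$.

If we get a seed center $z$, we locate $P[z:z+2\ell-1]$ in the forward trie and obtain its class and period $p$. We check that $P$ has period $p$, and return the value of the step function at $(-z)\bmod p$.

If we get a pivot offset $i$, we locate the two parts of $P$ in the tries. This gives the rectangle $Q$ of records matching $(P,i)$, and their key. We find the last checkpoint of the key at an offset $i'\le i$. If there is none, we report the records of $Q$ and add their weights. Otherwise let $Q'$ be the bucket of the key at offset $i'$. We return the stored weight, plus the weight of $Q\setminus Q'$, minus the weight of $Q'\setminus Q$. Both differences are found by range reporting.

\subsection{Correctness}

\begin{lemma}\label{lem:periodic}
The periodic q-grams of $T$ correspond bijectively to the pairs of a class and a residue with nonzero value, and this value is the frequency.
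\end{lemma}
\begin{proof}
Consider a long gap and $u\in[s,e-q]$. We have $a\le s+\ell/4$ and $b\ge e-\ell/4$, so the core of the occurrence at $u$ lies in the gap. Thus the positions counted in the step functions are exactly the periodic occurrences, each counted once.

The class and the residue $(u-a)\bmod p$ determine the q-gram. Conversely, the q-gram determines the root, hence the seed, and hence the centers of the seed modulo $p$. Since $a$ is such a center, it determines both the class and the residue.
\end{proof}

\begin{lemma}\label{lem:checkpoint}
Given a pivot offset $i$, the query returns the total weight of $Q$. It takes $O(q)$ time apart from reporting fewer than $\theta$ records in each of $O(1)$ rectangles.
\end{lemma}
\begin{proof}
For $\Delta=2$, the bucket of the key at offset $i$ is exactly $Q$. If there is no checkpoint, it has fewer than $\theta$ records.

Otherwise the bucket was nonempty at some offset $i''\le i'\le i$. So the two paths named by the key contain nodes at the depths $i'+1$ and $q-i'$, and $Q'$ is the rectangle of these nodes. We find $i'$ by binary search, and the nodes by walking along the paths, in $O(q)$ time. The two differences consist of $O(1)$ rectangles. Every record in them caused an update to the bucket at an offset in $(i',i]$, and there were fewer than $\theta$ such updates.
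\end{proof}

If $P$ occurs in $T$, then Lemma~\ref{lem:finder} gives the right offset, and the answer is correct by Lemmas~\ref{lem:sum}, \ref{lem:periodic} and~\ref{lem:checkpoint}. Suppose that $P$ does not occur. Locating is exact, so in the pivot case the answer is $0$ by Lemma~\ref{lem:sum}. In the periodic case the checks ensure that $P$ is the string described by the class and the residue, so the value is $0$ by Lemma~\ref{lem:periodic}.

\subsection{Analysis}
We now prove Theorem~\ref{thm:main}. The preprocessing takes $O(\tau\log q+n\log(nq))$ expected time, the step functions take $O(\tau)$ time, and the sweep takes $O(\tau+n\log n)$ expected time. Together with Lemma~\ref{lem:report} this is $O(n\log n+q)$.

Everything except the checkpoints and the reporting structure uses $O(n)$ space. Let $\mu=\min(q,\lceil\log n\rceil)$. Each checkpoint can be charged to $\theta$ updates, so there are $O(n\mu/\theta)$ checkpoints. Update counters are needed only for keys that already have a checkpoint.

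For part (b), take $\theta=\mu$ and the linear-space reporting structure. The space is $O(n)$, and the query time is $O(q+\mu\log^\varepsilon n)$.

For part (a), take $\theta=\lceil\mu/\log\log n\rceil$ and the faster reporting structure. The space is $O(n\log\log n)$. If $\theta=1$, the rectangles in Lemma~\ref{lem:checkpoint} are empty and need not be queried. Otherwise reporting takes $O(\theta\log\log n)=O(q)$ time.

It remains to obtain $O(n+k)$ space when $k\le n\log\log n$. We first compute $k$ as in Section~\ref{sec:list}. If it is this small, we omit the checkpoints and the reporting structure. Instead we run the sweep of that section with $\Delta=2$, and store the weights of its at most $k$ buckets in a static dictionary indexed by offset and key.

\subsection{Finding the pivot and verifying the fingerprints}\label{sec:finder}
We prove Lemma~\ref{lem:finder}. The query will recompute the anchors inside $P$ level by level. The lowest levels may be too dense for this, so we skip them. Let $j_0$ be the smaller of $J$ and the least $j$ with $\ell_j\ge D$. Then $\ell_{j_0}=O(D)$.

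\paragraph{The base level.} The \emph{signature} of $x\in S_{j_0}$ is $\sig_{j_0}(x)=\phi(W_{\ell_{j_0}}(x))$. We store the $O(n)$ signatures in a dictionary. For each rule we decompress $O(D)$ characters around the split. We check that, among the positions belonging to the rule, only the anchors have a fingerprint in the dictionary. Using the ranks, we also check that equal signatures imply equal windows.

For each finite long gap of $S_{j_0}$, as seen from the entry of its left endpoint, we decompress one period and compute the root in linear time~\cite{booth}. Under the fingerprint of the root we store the length of the seed and the shift from the start of the root to a center of the seed. By Lemma~\ref{lem:structure}(c) these values depend only on the root. We check that equal fingerprints have equal roots by comparing each root with the first one stored under its fingerprint.

All this takes $O(nD)$ time and $O(n)$ space. Only $O(nD)$ strings are involved, so the checks pass with probability at least $1/2$. If they fail, we choose a new $\beta$.

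\paragraph{The higher levels.} Let $j_0\le j<J$ and $x\in S_j$. Let $y_1<\dots<y_m$ be the anchors of $S_j$ within distance $8\ell_j$ of $x$. With a fresh $\beta$, one pass computes
\[
\sig_{j+1}(x)=\phi\big(m,\;x-y_1,\;\sig_j(y_1),\;y_2-y_1,\;\sig_j(y_2),\;\dots,\;y_m-y_{m-1},\;\sig_j(y_m)\big).
\]
By induction $\sig_j$ is $2\ell_j$-local. We maintain the invariant that anchors with equal $\sig_j$ have equal $\ell_j$-windows.

Given the invariant, the sequence above determines $W_{8\ell_j}(x)$. To see this, take a position $z\ge x$ in this window, and let $y\le z$ be the last anchor. If $z-y\le\ell_j$, then $T[z]$ is part of $W_{\ell_j}(y)$. Otherwise $y$ starts a long gap, and $T[y:z]$ continues the smallest period of $T[y:y+\ell_j]$. Positions $z<x$ are symmetric.

So anchors of $S_j$ with equal $\sig_{j+1}$ have equal $\ell_{j+1}$-windows, unless two of the $O(n)$ sequences collide. We test this property using the ranks, and repeat with a new $\beta$ if it fails. The \emph{status} of $x\in S_j$ consists of two bits, telling whether $x\in S_{j+1}$ and whether $x$ is an endpoint of a level-$j$ link. The status is $\ell_{j+1}$-local, so it is a function of $\sig_{j+1}(x)$. We store this function by Lemma~\ref{lem:retrieval}.

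Each level takes $O(n)$ expected time. All levels together occupy $O(n\log q)$ bits plus $O(\log q)$ words. This is $O(n)$ words, since $w\ge\log q$ and $n\ge\log q$.

\paragraph{The query.} Suppose that $P$ occurs in $T$. For $j=j_0,\dots,J$ we find the anchors of $S_j$ at offsets $2\ell_j,\dots,q-1-2\ell_j$, together with their signatures. This range always contains the core. On level $j_0$ we look up the fingerprint of every window. To go from level $j$ to level $j+1$, we preprocess the sequence of signatures and distances. Each new signature and status then takes constant time.

Level $j_0$ costs $O(q)$. If $j_0<J$, then $\ell_{j_0}\ge D$, and level $j$ has at most $D\lceil q/\ell_j\rceil$ anchors in $P$. These numbers sum to $O(q)$.

If the core contains an anchor of $S_J$, we have the pivot. Otherwise the core lies in a long gap, and we compute its period $p$ from the core in linear time. The gap was created on the last level $h$ that has an anchor in the core. If $h\ge j_0$, the seed has length $2\ell_h+1$, and the link endpoints of level $h$ in the core are its centers. If $h<j_0$, the gap is also a long gap of $S_{j_0}$, and we look up its root.

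In both cases we know the length of the seed and its centers modulo $p$. We extend the period from the core in both directions within $P$. This tells us which case of Section~\ref{sec:pivots} applies, and Lemma~\ref{lem:structure}(b) gives $a$ or $b$. For arbitrary $P$ we run the same procedure, and stop if a step fails or the time bound is exceeded. This proves Lemma~\ref{lem:finder}.

\subsection{Listing the q-grams}\label{sec:list}
We now prove Theorem~\ref{thm:list}. Signatures and checkpoints are not needed here. The periodic q-grams are read off the step functions. While building these we keep, for each nonzero step, a gap that contributes to it. This gap supplies the positions.

For the other q-grams we run the sweep with only the active records in the buckets. By Lemma~\ref{lem:pivot} this adds $O(n)$ updates. By Lemma~\ref{lem:sum}, the q-grams with pivot offset $i$ correspond bijectively to the pairs of nodes, at depths $i+1$ and $q-i$, that have a common record active at $i$. The total weight of these records is the frequency, and any one of them gives a position.

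At every offset where the hash table is nonempty, we group the buckets by their pair of nodes and output the sums. The node of a tag at depth $d$ is identified by the first end of its component whose nearest common ancestor with the tag has string depth at least $d$. Finding this end takes $O(\Delta)$ time. Each q-gram is spread over fewer than $\Delta^2$ buckets. So the sweep performs $O(n\log_\Delta n+\Delta^3k)$ operations.

To choose $\Delta$ without knowing $k$, we try $\Delta=2^{2^r}$ for $r=\lceil\log\log n\rceil,\dots,1$. A trial produces no output, and it is stopped after $c_3n\log_\Delta n$ operations for a large constant $c_3$. We use the first $\Delta$ whose trial finishes, or $\Delta=2$ if there is none. A trial finishes whenever $\Delta^4\le n\log n/k$. Hence the chosen value satisfies $\log\Delta=\Omega(\log(2+n\log n/k))$. The budgets grow geometrically, and the time bound follows.

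For $\Delta=2$, each bucket at each offset is one q-gram. To compute $k$, we multiply the number of buckets by the number of offsets until the next update, and sum these products. We then add the lengths of the nonzero steps of the step functions.

The q-gram distance is $\sum_P|\socc(P,T_1)-\socc(P,T_2)|$. To compute it, we join disjoint grammars for the two strings into one for $T_1\$T_2$. We restrict the activity intervals so that q-grams containing $\$$ are ignored. Each record and each gap that we use represents occurrences in only one of the two strings, and we negate its weight if this is $T_2$. We then proceed as for $k$, with the sum of the absolute weights of the buckets in place of their number, and likewise for the steps.

\subsection{A lower bound for listing}\label{sec:lower}
The frequency of $P$ equals $\sum_X c_{P,X}\,\occ(X)$, where $c_{P,X}$ is the number of occurrences of $P$ in $t_X$ that cross the split of $X$~\cite{goto12}. Call an algorithm \emph{additive} if it treats the numbers $\occ(X)$ as indeterminates and builds all these linear forms by additions and multiplications by positive constants. We count only the additions. The proof below applies Nechiporuk's argument for Boolean sums~\cite{nechiporuk}.

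\begin{theorem}\label{thm:lower}
For all integers $2\le\sigma\le q$ there is an SLP of size $n=\Theta(\sigma^q)$ with $k=\Theta(nq/\sigma)$ distinct q-grams on which every additive algorithm makes
\[
\Omega(nq)=\Omega\Big(\frac{n\log n}{\log(2+n\log n/k)}\Big)
\]
additions. For $\sigma=q$ we have $k=\Theta(n)$, and the bound is $\Omega(n\log n/\log\log n)$.
\end{theorem}
\begin{proof}
With $O(\sigma^q)$ rules we derive every string $x\in\{1,\dots,\sigma\}^q$. For each $x$ we add a rule for $x0$, and a rule $X_x$ that derives $x0x$ with its split after the $0$. Let $T$ be the concatenation of all strings $x0x\$$. A q-gram contains at most one of the separators $0$ and $\$$. So $k\le\sigma^q+2q\sigma^{q-1}=O(q\sigma^{q-1})$.

For $0\le i\le q-2$, consider the q-gram formed by the last $i$ characters of $x$, the character $0$, and the first $q-1-i$ characters of $x$. It fixes all coordinates of $x$ except coordinate $q-i$. Its linear form is therefore the sum of $\occ(X_y)$ over the $\sigma$ points $y$ of an axis-parallel line in $\{1,\dots,\sigma\}^q$. There are $(q-1)\sigma^{q-1}$ such lines, so $k=\Theta(nq/\sigma)$.

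Two lines share at most one point, and nothing cancels in an additive algorithm. So an addition whose result involves two or more indeterminates contributes to at most one of these forms. Each form needs at least $\sigma-1$ such additions. The total is at least $(q-1)\sigma^{q-1}(\sigma-1)=\Omega(nq)$. Finally, $\log n=\Theta(q\log\sigma)$ and $n\log n/k=\Theta(\sigma\log\sigma)$.
\end{proof}

\end{document}
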